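\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand{\qq}{\mathfrak{q}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\cS}{\mathcal{S}}

\title{A level by level proof of the bijection\\
for maps on orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chapuy, Marcus and Schaeffer proved that a local rule, the opening,
turns the pointed bipartite quadrangulations of genus $g$ bijectively
into the well labelled one-face maps of genus $g$. We give a short proof
of this theorem that makes no use of the closure construction. The edges
of the one-face map prescribe the faces of the quadrangulation, so the
only unknown is the way these faces are glued. This unknown satisfies a
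triangular system of equations between bijections, which has exactly one
solution. The same argument handles faces of any even degree, and it
gives the corresponding enumerative identity on non-orientable surfaces.
\end{abstract}

\section{Introduction}

The subject of this article is the encoding of \emph{maps}, that is,
graphs drawn on a surface so as to cut it into discs, by labelled maps
with a single face. Tutte \cite{Tu} found that there are
$2\cdot3^n(2n)!/(n!\,(n+2)!)$ rooted planar maps with $n$ edges, and
Bender and Canfield \cite{BeCa} that in genus $g$ their number grows like
$n^{5(g-1)/2}12^n$. The first result is explained by the bijection of
Cori and Vauquelin \cite{CoVa} and Schaeffer \cite{Sc}. The second is
explained by its extension to all genera, which originates in the theses
of Marcus and Schaeffer and is the main theorem of Chapuy, Marcus and
Schaeffer \cite[Theorem~1]{CMS}. Since the labels record distances, these
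bijections also underlie the metric theory of random maps
\cite{ChSc,Mi}.

The proof in \cite{CMS} has three parts. One shows that the
\emph{opening} of a quadrangulation is a one-face map. One then defines a
\emph{closure}, by joining each corner of a one-face map to the next
corner with a smaller label, and shows that these arcs do not cross and
bound quadrangles. Finally one checks that each construction undoes the
other. Later versions and extensions \cite{Ch,Mi,AmBu,BFG,ChDo,Bet} keep
this plan. Bernardi and Chapuy \cite{BeCh} obtain the bijection as a
special case of a more general one, which also rests on a pair of inverse
constructions. For the first part, the shortest argument we know is the
Euler characteristic count given in the plane by Ambj\o rn and Budd
\cite[Lemma~1]{AmBu}. Our Lemma~\ref{lem:open} is their argument, carried
over to arbitrary genus.

Our purpose is to replace the whole of the second and third parts by one
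identity (Lemma~\ref{lem:glue}). Let $\pi_i$ describe how the faces of
the quadrangulation are glued along the edges labelled $(i-1,i)$, and let
$\sigma_i$ describe the cyclic order of the edges of the opening around
the vertices labelled $i$. Then
\[
\sigma_i=\pi_i\circ\tau_i,
\qquad\text{where the bijection $\tau_i$ depends only on $\pi_{i+1}$.}
\]
Every $\sigma$ therefore comes from exactly one $\pi$, found from the top
label downwards. This gives injectivity and surjectivity together
(Theorem~\ref{thm:main}). No contour of the one-face map is followed, no
arcs are drawn in its face, and there is no composition to check.

The identity is read on the sectors into which a vertex is cut by its
edges towards smaller labels. Such sectors already occur in the unfolding
of \cite{BeCh}. The description of labelled maps by label-preserving
permutations occurs in the work of Buc-d'Alch\'e \cite{Buc}, where the
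bijection of \cite{BFG} is used as a known result. To our knowledge, the
triangular system and its use as a proof of bijectivity are new.

The proof is complete at the end of Section~\ref{sec:main}.
Section~\ref{sec:more} recovers the usual closure rule afterwards, and
applies the same method to the bijection of \cite{BFG} and to the count
of \cite{ChDo} on non-orientable surfaces.

\section{Maps, labellings and $g$-trees}

\subsection{Drawings, maps and rotations}

Surfaces are compact, oriented and without boundary. It is convenient to
let them be disconnected; $\cS_g$ denotes the connected surface of genus
$g$. A \emph{graph drawing} is a finite graph, possibly with loops and
multiple edges, that is embedded in a surface and meets each of its
components. The \emph{faces} are the components of its complement, and
the drawing is a \emph{map} when they are all open discs. A map \emph{of
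genus $g$} is a map on $\cS_g$. Maps are taken up to \emph{isomorphism},
that is, up to homeomorphisms preserving the orientation and any labels
or marks. A \emph{root} is a distinguished half-edge.

We use the two standard ways to specify a map without isolated vertices
\cite[Ch.~3]{MoTh}. The first is to give its faces, as oriented polygons,
and the pairing of their sides; every pairing yields a map. The second is
to give its edges and its \emph{rotation}, the permutation that sends
each half-edge to the next one counterclockwise around its vertex. We
also need Euler's formula in the following classical form.

\begin{lemma}\label{lem:euler}
A graph drawing on a surface $\cS$ with $v$ vertices, $e$ edges and $f$
faces satisfies $v-e+f\geq\chi(\cS)$, with equality if and only if it is
a map.
\end{lemma}
\begin{proof}
Removing a thin neighbourhood of the graph leaves $f$ compact connected
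surfaces $F_1,\dots,F_f$ with nonempty boundary, and
$\chi(\cS)=v-e+\sum_j\chi(F_j)$. Such a surface has $\chi(F_j)\leq1$,
with equality exactly when it is a disc.
\end{proof}

\subsection{Labelled quadrangulations and well labelled $g$-trees}
\label{sec:labels}

A \emph{quadrangulation} is a map whose faces all have four sides. It is
\emph{labelled} if its vertices carry integers that differ by exactly $1$
along each edge. Seen from one of its ends, an edge then goes either
\emph{up} or \emph{down}. A \emph{local minimum} is a vertex from which
all edges go up.

A connected bipartite quadrangulation is \emph{pointed} if it has a
distinguished vertex $v_0$, the \emph{basepoint}. Labelling each vertex
by its distance to $v_0$ gives a labelled quadrangulation whose only
local minimum is $v_0$. Conversely, suppose that a labelled
quadrangulation has a single local minimum $v_0$, with label $0$. Going
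down from a vertex labelled $i$, one reaches $v_0$ in $i$ steps, and no
path is shorter. So the labels are the distances to $v_0$, and their
parity gives a bipartition. We may thus identify \emph{pointed bipartite
quadrangulations} with \emph{labelled quadrangulations having a single
local minimum, of label $0$}.

A \emph{$g$-tree} is a one-face map of genus $g$. A map is \emph{well
labelled} if its vertices carry integers that differ by at most $1$ along
each edge and have minimum $1$.

\section{Gluings and the opening bijection}\label{sec:main}

\subsection{The opening of a labelled quadrangulation}

A \emph{square} is an oriented quadrangle whose corners carry labels that
differ by $1$ along each side. Direct its sides clockwise. Two of them
are \emph{rising} and two are \emph{falling}, and each corner has an
\emph{incoming} and an \emph{outgoing} side. A corner is \emph{marked} if
its incoming side is rising. The \emph{chord} of the square joins its two
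marked corners through its interior (Figure~\ref{fig}). Two remarks will
be used throughout.
\begin{itemize}
\item[(A)] \emph{A square is determined by its chord, and any edge whose
end labels differ by at most $1$ is the chord of a square.} Indeed, from
a marked corner labelled $j$ to the next one, labelled $j'$, the boundary
must consist of $j-j'+1$ falling sides and then one rising side.
\item[(B)] \emph{When one turns counterclockwise around a vertex of a
labelled quadrangulation, a corner is marked exactly when the edge
crossed just before it goes down.} Indeed, one enters each corner through
its incoming side and leaves it through its outgoing side.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,font=\small,scale=1.05]
\foreach \x/\lab in {0/{i-1},3.8/{i+1}}{
 \begin{scope}[shift={(\x,0)}]
  \draw[->] (0,-1)--(-1,0); \draw[->] (-1,0)--(0,1);
  \draw[->] (0,1)--(1,0);   \draw[->] (1,0)--(0,-1);
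  \node[below] at (0,-1) {$i-1$}; \node[above] at (0,1) {$\lab$};
  \node[left] at (-1,0) {$i$};    \node[right] at (1,0) {$i$};
 \end{scope}}
\draw[line width=2pt] (-1,0)--(1,0);
\draw[line width=2pt] (2.8,0) to[bend right=40] (3.8,1);
\begin{scope}[shift={(8.4,0)}]
 \fill[gray!25] (0,0)--(-40:.6) arc (-40:215:.6)--cycle;
 \foreach \ang in {-40,215}
  {\draw (0,0)--(\ang:1.1); \node at (\ang:1.5) {$i-1$};}
 \foreach \ang in {55,130}
  {\draw (0,0)--(\ang:1.1); \node at (\ang:1.45) {$i+1$};}
 \draw[line width=2pt] (0,0)--(5:.95) node[right] {$a$};
 \draw[line width=2pt] (0,0)--(268:.95) node[below] {$\sigma_i(a)$};
 \node[circle,draw,fill=white,inner sep=1.5pt] at (0,0) {$i$};
\end{scope}
\end{tikzpicture}
\caption{The two kinds of squares, with their chords in bold, and a fan
of three corners (shaded) at a vertex labelled $i$.}\label{fig}
\end{figure}

The \emph{opening} $\phi(\qq)$ of a labelled quadrangulation $\qq$ is the
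graph drawing formed by the chords of its faces. By (B), its vertices are
those of $\qq$ other than the local minima. They keep their labels. For a
pointed bipartite quadrangulation this is the opening of \cite{CMS}.

\begin{lemma}\label{lem:open}
The drawing $\phi(\qq)$ is a map, and it has as many faces as $\qq$ has
local minima.
\end{lemma}
\begin{proof}
Let $\qq$ have $n$ faces, hence $2n$ edges, and $V$ vertices, of which
$m$ are local minima. The surface has Euler characteristic $V-n$, and
$\phi(\qq)$ has $V-m$ vertices and $n$ edges. By Lemma~\ref{lem:euler} it
has at least $m$ faces, and it is a map if it has exactly $m$. So it is
enough to find a local minimum in each face $F$ of $\phi(\qq)$.

Both halves of a square cut by its chord are bordered by an edge of
$\qq$, so $F$ contains the interior of some edge of $\qq$. Among such
edges, choose one whose lower end $v$ has the least label. By (B), the
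corner that follows this edge counterclockwise around $v$ is unmarked.
Hence the next edge around $v$ lies in $F$ too, and by minimality it also
goes up from $v$. Repeating this, we find that all edges at $v$ go up.
Thus $v$ is a local minimum, and it lies in $F$.
\end{proof}

\subsection{Squares, fans, and the rotation of a gluing}

Fix a finite family of disjoint squares. Let $A_i$ be the set of their
sides that rise from $i-1$ to $i$, and $B_i$ the set of those that fall
from $i$ to $i-1$. We identify a side $a\in A_i$ with the marked corner
that it enters, and with the half-chord in that corner.

A \emph{gluing} is a family $\pi$ of bijections $\pi_i:B_i\to A_i$.
Attaching each $b\in B_i$ to $\pi_i(b)$ produces a labelled
quadrangulation $\qq_\pi$, and every labelled quadrangulation having
these squares as faces is of this form. The rotation of $\phi(\qq_\pi)$
preserves labels, so it consists of one permutation of each set $A_i$.

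\begin{lemma}\label{lem:glue}
For every family $\sigma$ of permutations $\sigma_i:A_i\to A_i$, there is
exactly one gluing $\pi$ such that $\phi(\qq_\pi)$ has rotation $\sigma$.
\end{lemma}
\begin{proof}
Fix $i$, and suppose that only the bijection $\pi_{i+1}$ is given. A
corner labelled $i$ has its incoming side in $A_i$ or $B_{i+1}$, and its
outgoing side in $B_i$ or $A_{i+1}$. For two such corners, write
$c\to c'$ if $\pi_{i+1}$ glues the outgoing side of $c$ to the incoming
side of $c'$. Exactly one arrow enters each corner, unless its incoming
side is in $A_i$, when none does. Exactly one arrow leaves it, unless its
outgoing side is in $B_i$, when none does.

The corners labelled $i$ are thus arranged in disjoint cycles and paths.
Call the paths \emph{fans}; a fan may be a single corner. Each fan is
entered through a side $a\in A_i$ and left through a side
$\tau_i(a)\in B_i$, and only its first corner is marked. This defines a
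bijection $\tau_i:A_i\to B_i$ \emph{that depends only on $\pi_{i+1}$}.

Now let $\pi$ be any gluing extending $\pi_{i+1}$, and turn
counterclockwise from the half-chord $a\in A_i$ in $\qq_\pi$
(Figure~\ref{fig}, right). We run through the fan of $a$ without meeting
another chord, leave it through $\tau_i(a)$, and arrive in the marked
corner $\pi_i(\tau_i(a))$. Hence $\phi(\qq_\pi)$ has rotation $\sigma$ if
and only if
\begin{equation}\label{eq:system}
\pi_i=\sigma_i\circ\tau_i^{-1}\qquad\text{for all }i.
\end{equation}
Above the largest label, $\pi_i$ is the empty bijection. Once $\pi_{i+1}$
is known, \eqref{eq:system} defines a bijection $\pi_i:B_i\to A_i$. By
descending induction on $i$, the system has exactly one solution.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Chapuy, Marcus and Schaeffer]\label{thm:main}
Let $g\geq0$ and $n\geq1$. The opening $\phi$ maps bijectively
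\begin{itemize}
\item the pointed bipartite quadrangulations of genus $g$ with $n$ faces
(hence $2n$ edges and $n+2-2g$ vertices), onto
\item the well labelled $g$-trees with $n$ edges (hence $n+1-2g$
vertices).
\end{itemize}
The vertices of $\phi(\qq)$ are those of $\qq$ other than the basepoint,
each labelled by its distance to the basepoint in $\qq$. In particular,
the vertices at odd distance correspond to the vertices with odd labels.
\end{theorem}
\begin{proof}
Let $\qq$ be in the first set. Its only local minimum is the basepoint,
which gives the claim on vertices and labels. By Lemma~\ref{lem:open},
$\phi(\qq)$ is a $g$-tree with $n$ edges, and it is well labelled by
construction. The vertex counts are Euler's formula.

Let $\ttt$ be in the second set. Using (A), form a family of disjoint
squares whose chords are the edges of $\ttt$. By Lemma~\ref{lem:glue},
exactly one gluing $\pi$ of these squares gives the rotation of $\ttt$.

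If $\qq$ is a preimage of $\ttt$, then by (A) an isomorphism from
$\phi(\qq)$ to $\ttt$ identifies the faces of $\qq$ with our squares.
They are glued so as to give the rotation of $\ttt$, so $\qq$ is
isomorphic to $\qq_\pi$.

Conversely, $\phi(\qq_\pi)$ is a map by Lemma~\ref{lem:open}. It has the
edges, labels and rotation of $\ttt$, so it is isomorphic to $\ttt$.
Hence $\qq_\pi$ lies on $\cS_g$ and, by Lemma~\ref{lem:open} again, it
has a single local minimum. This vertex carries the least label of the
squares, which is one less than the least label of $\ttt$, that is, $0$.
By Section~\ref{sec:labels}, $\qq_\pi$ belongs to the first set.
\end{proof}

For example, let $\ttt$ be the $1$-tree with two vertices, labelled $1$
and $2$, and three edges $x,y,z$ between them, so that
$\sigma_1=\sigma_2=(x\,y\,z)$. Each of the three squares has labels
$(0,1,2,1)$ and one side in each of $A_1,A_2,B_2,B_1$, so these four sets
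are copies of $\{x,y,z\}$. We find in turn $\tau_2=\mathrm{id}$,
$\pi_2=\sigma_2$, $\tau_1=\pi_2^{-1}$ and
$\pi_1=\sigma_1\sigma_2=(x\,z\,y)$. The result has $3$ vertices, $6$
edges and $3$ faces, and lies on the torus.

The rooted forms used for enumeration in \cite{CMS} follow.

\begin{corollary}
For $g\geq0$ and $n\geq1$, the opening induces bijections
\begin{itemize}
\item from rooted bipartite quadrangulations of genus $g$ with $n$ faces
to rooted well labelled $g$-trees with $n$ edges whose root vertex has
label $1$;
\item from rooted pointed bipartite quadrangulations of genus $g$ with
$n$ faces to pairs formed by a sign and a rooted $g$-tree with $n$ edges,
whose integer labels differ by at most $1$ along edges and whose root
vertex has label $1$.
\end{itemize}
\end{corollary}
\begin{proof}
Each edge of $\qq$ has one rising side, so the edges of $\qq$ correspond
to the half-edges of $\phi(\qq)$. The proof above lifts every isomorphism
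between openings to the quadrangulations. Hence pointed bipartite
quadrangulations with a distinguished edge correspond bijectively to well
labelled $g$-trees with a distinguished half-edge. For the first item,
take the root vertex as basepoint, and note that an edge meets the
basepoint exactly when its half-chord has label $1$. For the second, let
the sign record whether the root goes up or down, and translate the
labels of the $g$-tree so that its root vertex has label~$1$.
\end{proof}

\section{Complements and extensions}\label{sec:more}

\subsection{The closure rule}

The proof did not need the usual description of $\phi^{-1}$, but
applications to distances do, and it is quickly recovered. Let $\qq$ be a
pointed bipartite quadrangulation and $\ttt=\phi(\qq)$. By (B), chords
and down edges alternate around each vertex of $\ttt$. So exactly one
edge $e_c$ of $\qq$ goes down from each corner $c$ of $\ttt$, and these
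are all the edges of $\qq$. Let $p(c)$ be the corner of $\ttt$ in which
$e_c$ ends, with $p(c)=v_0$ if $c$ has label $1$.

\begin{corollary}
If $c$ has label $i\geq2$, then $p(c)$ is the first corner labelled $i-1$
that follows $c$ clockwise around the face of $\ttt$.
\end{corollary}
\begin{proof}
Let $d,d'$ be consecutive corners of $\ttt$ in clockwise order. The side
of $\ttt$ from $d$ to $d'$ bounds one half of a square. The rest of the
boundary of this half, read from $d'$, consists of $k\geq0$ falling sides
and then the rising side of $e_d$. No chord ends between two of these
sides, so the falling sides run along $e_{d'},e_{p(d')},\dots$, and
$p(d)=p^k(d')$. Consequently, if $d$ has label at least $i$, iterating
$p$ from $d$ or from $d'$ leads to the same corner labelled $i-1$.

Around the face, the labels move by at most $1$ and take the value $1$.
So there is a first corner $c^*$ labelled $i-1$ after $c$, and all the
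corners passed on the way have labels at least $i$. Applying the previous
remark to each of them gives $p(c)=c^*$.
\end{proof}

\subsection{Faces of arbitrary even degree}

Consider maps with at least one edge. Following \cite{BFG}, call a map
\emph{suitably labelled} if its labels differ by exactly $1$ along each
edge. Open it by placing a black vertex in each face, joining this vertex
to the marked corners of the face, and erasing the old edges and the
local minima. A \emph{mobile} is a map in which each edge joins an
unlabelled black vertex to a labelled vertex, and in which $j'\leq j+1$
whenever the label $j'$ follows the label $j$ clockwise around a black
vertex. Up to a mirror convention, the next statement is the bijection of
Bouttier, Fusy and Guitter \cite{BFG}. It contains those of
\cite{Mi,AmBu} and the bipartite case of \cite{BDG,Ch}.

\begin{theorem}
The opening is a bijection from suitably labelled maps of genus $g$ to
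mobiles of genus $g$. Faces of degree $2k$ become black vertices of
degree $k$, local minima become faces, and the other vertices keep their
labels.
\end{theorem}
\begin{proof}
Replace squares by labelled polygons and chords by stars. Remark (B) is
unchanged. So is (A), the condition on mobiles being exactly
$j-j'+1\geq0$. If the map has $V$ vertices, $E$ edges, $n$ faces and $m$
local minima, its opening has $V-m+n$ vertices and $E$ edges, one per
rising side. Lemma~\ref{lem:euler} again gives at least $m$ faces, with
equality only for a map, and the proof of Lemma~\ref{lem:open} ends as
before. The proof of Lemma~\ref{lem:glue} never uses the number of sides
of a face. Thus, as in Theorem~\ref{thm:main}, the stars of a mobile
determine the polygons of its unique preimage, and the rotation at its
labelled vertices determines their gluing.
\end{proof}

\subsection{Non-orientable surfaces}

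In this subsection surfaces carry no orientation, and maps are taken up
to all homeomorphisms. Lemma~\ref{lem:euler} holds with the same proof. A
\emph{flag} is a half-edge together with one of its two sides, and a root
is now a flag. A map is specified by its edges, seen as ribbons with four
flags each, and by the perfect matching that pairs the two flags bounding
each corner. The following count is due to Chapuy and Do\l\k{e}ga
\cite[Theorem~3.1]{ChDo}. We reprove the count only, and do not claim to
recover their particular bijection.

\begin{theorem}
Let $\cS$ be a connected surface, orientable or not, and let $n\geq1$ and
$N_1,N_2,\ldots\geq0$. The following sets have the same size:
\begin{itemize}
\item the rooted bipartite quadrangulations of $\cS$ with $n$ faces and,
for each $i\geq1$, $N_i$ vertices at distance $i$ from the root vertex;
\item the rooted well labelled one-face maps on $\cS$ with $n$ edges,
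root vertex labelled $1$ and, for each $i\geq1$, $N_i$ vertices labelled
$i$.
\end{itemize}
\end{theorem}
\begin{proof}
Fix $n$ squares with least label $0$, and number their corners. Their
orientations now serve only as a reference. A gluing is a family of
perfect matchings $\pi_i$ of the sets $H_i=A_i\cup B_i$, matched sides
being attached so that their labels agree. As before, $\pi_{i+1}$ alone
arranges the corners labelled $i$ into cycles, which are the local minima
labelled $i$, and undirected fans, whose extreme sides are the elements
of $H_i$.

We first adapt the marks. Call a corner labelled $i$ a \emph{peak} if
both its sides are in $H_i$, and a \emph{slope} if exactly one is. A fan
either is a single peak or has two distinct slopes as its ends. The
slopes labelled $i$ are thus paired in two ways, by the fans and by the
squares $(i-1,i,i+1,i)$. The union of two perfect matchings consists of
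even cycles; here they play the part of the level loops of \cite{Bet}. So
some set of slopes contains exactly one element of every pair. Mark the
lexicographically first such set, and all the peaks. Every fan now has
one marked corner. Every square has two, with the same labels as before,
and we join them by a chord.

Lemma~\ref{lem:open} still holds. The count is unchanged. If the vertex
$v$ in its proof were not a local minimum, the chosen edge would separate
two corners of a fan at $v$. In one of the two directions we would reach
an extreme side of that fan without meeting a chord. This would give an
edge in $F$ going down from $v$, contrary to minimality.

Name the two flags at each end of a chord according to whether they face
the incoming or the outgoing side of the marked corner. With these names
the chords form a fixed family of ribbons, whichever slopes are marked.
The two flags of a half-chord face the two extreme sides of its fan. This
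gives a bijection $\tau_i$ from the flags labelled $i$ to $H_i$, which
depends only on $\pi_{i+1}$. The corners of the opening match these flags
by
\[
\mu_i=\tau_i^{-1}\circ\pi_i\circ\tau_i .
\]
This system is triangular, so $\pi\mapsto\mu$ is a bijection from gluings
to label-preserving perfect matchings of the flags. By
Lemma~\ref{lem:open} and Section~\ref{sec:labels}, it sends the gluings
that give a quadrangulation of $\cS$ with a single local minimum $v_0$
onto the matchings that give a one-face map on $\cS$, and it turns
distances to $v_0$ into labels. The flags at $v_0$ correspond to the
sides in $H_1$, hence through $\tau_1$ to the flags labelled $1$. So the
bijection extends to rooted objects.

Finally we forget the numbering. Two rooted gluings give the same rooted
quadrangulation exactly when they differ by a label-preserving symmetry
of the family of squares. These symmetries act freely, since a connected
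rooted map has no nontrivial automorphism. The same holds for the
ribbons. The two groups have the same order: both may permute pieces with
equal labels, and a square has as many symmetries as its ribbon, namely
$4$ for a chord $(i,i)$ and $2$ for a chord $(i,i+1)$. Dividing by this
order and summing over all multisets of squares gives the result.
\end{proof}

\section{Conclusion}

A labelled quadrangulation and its opening are assembled from the same
pieces, seen once as squares and once as edges. The opening is bijective
because passing from one assembly to the other is a triangular change of
variables. Distances, the genus and the number of faces play no role in
that step. They enter only through the Euler characteristic count of
Lemma~\ref{lem:open} and the remark of Section~\ref{sec:labels}, which
together identify the classes of objects that correspond to each other.

\end{document}
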